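\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\setR}{\mathbb R}
\newcommand{\di}{\,\mathrm d}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ks}{\mathsf{KS}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\bigl\lVert #1\bigr\rVert_{#2}}
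\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\aplimsup}{ap\,lim\,sup}

\title{A short proof of the replacement-potential estimate\\
for maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Wang proved that the minimal weak upper gradient of a Sobolev map
from an $\RCD(K,N)$ space to a $\CAT(0)$ space is bounded pointwise by an
averaged energy plus the harmonic replacement potential. We give a short
proof of their theorem in its full form. It uses no heat kernel, Green
function or auxiliary product space. Instead, we truncate the squared
gradient of each harmonic replacement at the supremum reached by the
preceding one and apply Moser's mean value inequality. The comparison
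between a map and its replacement is reduced to the fact that a
nonnegative quadratic form is bounded on the unit sphere by its trace.
This gives the comparison with an optimal, dimension-free constant.
\end{abstract}

\noindent\textbf{Keywords.}
Harmonic replacement; potential estimates; mean value inequality;
$\RCD$ spaces; $\CAT(0)$ spaces.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
58E20, 53C23, 35B65.

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Harmonic maps into nonpositively curved targets satisfy interior gradient
bounds. For manifolds this goes back to the Bochner formula of
Eells--Sampson \cite{ES}. Gromov--Schoen \cite{GS} and Korevaar--Schoen
\cite{KS} treated singular targets, and Zhang--Zhu \cite{ZZ} allowed the
source to be an Alexandrov space. For $\RCD(K,N)$ sources, the energy and
the Dirichlet problem are due to Gigli--Tyulenev \cite{GT}. Gigli
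\cite{Gigli} and, independently, Mondino--Semola \cite{MS} then proved
Lipschitz continuity of minimizers, along with a Bochner inequality of
the type found by Zhang--Zhong--Zhu \cite{ZZZ}.

Han--Wang \cite{HW} recently extended the gradient bound to all maps of
finite energy. Their estimate contains a potential which adds up, over
dyadic balls, the amounts by which the map fails to minimize. The
difficulty is that the usual mean value inequality loses a constant
factor at each scale, and there are infinitely many scales. Han and Wang
overcome this by constructing averages that are exactly monotone on
subharmonic functions. These live between level sets of the Green
function of $X\times\setR^3$, and their analysis requires tensorization,
two-sided Gaussian bounds and the Cheng--Yau estimate. We know of no
other proof of their theorem.

The purpose of this note is to show that the usual mean value inequality
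suffices. If it is applied only to the part of the gradient above a level
$M$, its constant multiplies the excess over $M$ rather than $M$ itself.
For the right choice of $M$, this excess is bounded by two terms of the
potential.

Changing a truncation level from one dyadic ball to the next is an idea
of Kilpel\"ainen--Mal\'y \cite{KM}, built on De Giorgi's method.
Duzaar--Mingione \cite{DM} applied it to gradients, and De
Filippis--Mingione \cite{DFM} combined it with comparison maps. In the
version used here, the levels are simply the suprema of the gradients of
the harmonic replacements.

\subsection{Main result}

The setting is that of \cite{HW}. The source $(X,\dist,\meas)$ is an
$\RCD(K,N)$ space with $K\in\setR$, $1<N<\infty$, full support and
essential dimension $n$. The target $(Y,\dist_Y)$ is a complete $\CAT(0)$
space. We put $K_-:=\max\{-K,0\}$, and we are given a bounded open set
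$\Omega$, a point $o$ and a radius $R>0$ with
\begin{equation}\label{eq:setting}
 B_{8R}(o)\Subset\Omega,\qquad X\setminus B_{16R}(o)\ne\varnothing.
\end{equation}
Balls of radius at most $R$ contained in $B_{2R}(o)$ are called
\emph{admissible}.

Let $u$ belong to the Korevaar--Schoen space $\ks^{1,2}(\Omega,Y)$. Its
differential has an operator norm $|\dd u|$, which is the minimal weak
upper gradient, and a Hilbert--Schmidt norm $|\dd u|_{\HS}\ge|\dd u|$.
The energy and the averaged energy are
\[
 E(u;U):=\frac12\int_U|\dd u|_{\HS}^2\di\meas,\qquad
 \mathcal E_s(u;x):=\Bigl(\fint_{B_s(x)}|\dd u|_{\HS}^2\di\meas\Bigr)^{1/2}.
\]
By $\essosc_Au$ we mean the essential supremum of $\dist_Y(u(y),u(z))$
over $A\times A$. On an admissible ball $B$, the \emph{harmonic
replacement} $h_B$ of $u$ is the minimizer of $E(\cdot\,;B)$ in
\[
 \ks^{1,2}_u(B,Y):=\{v\in\ks^{1,2}(B,Y):\dist_Y(u,v)\in W^{1,2}_0(B)\}.
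\]

\begin{definition}[\cite{HW}]
For an admissible ball $B$ and a point $x\in B_R(o)$, set
\[
 G_u(B):=E(u;B)-E(h_B;B),\qquad
 \delta_u(B):=\Bigl(\frac{G_u(B)}{\meas(B)}\Bigr)^{1/2}.
\]
The harmonic replacement potential is
\[
 \mathcal P_Ru(x):=\sum_{j=0}^\infty\delta_u\bigl(B_{2^{-j}R}(x)\bigr)
 \in[0,\infty].
\]
\end{definition}

We prove the following result, which is \cite[Theorem~1.2]{HW}.

\begin{theorem}[Han--Wang]\label{thm:main}
There is $C=C(N,K_-R^2)$ such that, under \eqref{eq:setting}, every
$u\in\ks^{1,2}(\Omega,Y)$ satisfies
\begin{equation}\label{eq:pointwise}
 |\dd u|(x)\le C\bigl[\mathcal E_{2R}(u;o)+\mathcal P_Ru(x)\bigr]
 \qquad\text{for $\meas$-a.e. }x\in B_R(o).
\end{equation}
If $\mathcal P_Ru$ is bounded on $B_R(o)$, then $u$ has a representative
$\widetilde u$ with
\begin{equation}\label{eq:lipschitz}
 \Lip\bigl(\widetilde u|_{B_{R/2}(o)}\bigr)
 \le C\Bigl[\mathcal E_{2R}(u;o)+\sup_{B_R(o)}\mathcal P_Ru\Bigr].
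\end{equation}
Both estimates also hold with $R^{-1}\essosc_{B_{2R}(o)}u$ in place of
$\mathcal E_{2R}(u;o)$, whenever this oscillation is finite.
\end{theorem}

\subsection{Strategy of the proof}

Write $\av{f}{B}:=(\fint_Bf^2\di\meas)^{1/2}$. The proof rests on two
estimates for the replacement $h$ of $u$ on a ball $B=B_r(x)$:
\begin{gather*}
 \av{|\dd u|-|\dd h|}{B}\le\sqrt2\,\delta_u(B),\\
 \esssup_{B_{r/2}(x)}|\dd h|
 \le(1+CK_-r^2)M+C\av{(|\dd h|-M)_+}{B}\qquad\text{for all }M\ge0.
\end{gather*}
The first appears in \cite{HW} with the constant $\sqrt{2(n+2)}$. We
start, as Han and Wang do, from convexity of metric differentials along a
geodesic homotopy, but a trace bound takes the place of their computation
with spherical moments. The second is the mean value inequality for a
truncation of the subsolution $|\dd h|^2$.

Now let $h_j$ be the replacement on $B_j=B_{2^{-j}R}(x)$, and let $M_j$
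be the supremum of $|\dd h_j|$ on $B_{j+1}$. On that ball, both
$|\dd h_j|$ and $|\dd h_{j+1}|$ are close to $|\dd u|$ in $L^2$. The
choice $h=h_{j+1}$, $M=M_j$ therefore gives
\[
 M_{j+1}\le(1+C4^{-j})M_j+C\bigl[\delta_u(B_j)+\delta_u(B_{j+1})\bigr],
\]
and the theorem follows because $\prod_j(1+C4^{-j})$ converges.

Apart from standard scalar calculus and $\CAT(0)$ geometry, we quote the
description of the energy and the solution of the Dirichlet problem from
\cite{GT}, and the regularity of \emph{harmonic} maps from \cite{Gigli}.
All of these are also inputs of \cite{HW}, and they are stated in
Section~\ref{sec:prelim}. No result of \cite{HW} is assumed.
Section~\ref{sec:proof} contains the argument. So that every step can be
checked, Section~\ref{sec:moser} gives the classical proof of the mean
value inequality.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a constant $C\ge1$ which may change from line to
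line. It depends only on $N$ and $K_-R^2$ unless we say otherwise. Maps
into $Y$ are represented by Borel maps with separable range.

\subsection{Geometric analysis on RCD spaces}

The space $X$ is proper and geodesic, and the Bishop--Gromov inequality
\cite{Sturm} gives
\begin{equation}\label{eq:doubling}
 \meas(B_{2r}(x))\le C\,\meas(B_r(x))\qquad(x\in X,\ 0<r\le2R).
\end{equation}
In particular, Lebesgue's differentiation theorem is available. Put
$\nu:=N+2$ and $\kappa:=\nu/(\nu-2)$. By \cite[Theorem~5.1]{HK}, the
Bishop--Gromov inequality and the Poincar\'e inequality of \cite{Rajala}
imply the Sobolev inequality
\begin{equation}\label{eq:sobolev}
 \Bigl(\fint_B|\psi|^{2\kappa}\di\meas\Bigr)^{1/\kappa}
 \le C\fint_B\bigl(r^2|D\psi|^2+\psi^2\bigr)\di\meas
\end{equation}
for balls $B$ of radius $r\le R$ and $\psi\in W^{1,2}_0(B)$. Here
$|D\psi|$ is the minimal weak upper gradient, and $W^{1,2}_0(B)$ is the
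closure in $W^{1,2}(X)$ of the set $\Lip_c(B)$ of Lipschitz functions
compactly supported in $B$.

We use the locality, chain and Leibniz rules freely, together with two
further facts. A function $f\in W^{1,2}(X)$ with $|Df|\le L$ has an
$L$-Lipschitz representative \cite{AGS}. Also, by
\cite[Proposition~5.2]{GT},
\begin{equation}\label{eq:domination}
 g\in W^{1,2}(B),\quad f\in W^{1,2}_0(B),\quad 0\le g\le f
 \quad\Longrightarrow\quad g\in W^{1,2}_0(B).
\end{equation}

For $f\in W^{1,2}_{\loc}(B)$ and $F\in L^\infty_{\loc}(B)$, the notation
$\Delta f\ge-F$ means that
\[
 \int_B\langle\nabla f,\nabla\phi\rangle\di\meas\le\int_BF\phi\di\meas
\]
for all nonnegative $\phi\in\Lip_c(B)$. By density, the inequality then
holds for all nonnegative $\phi\in W^{1,2}(X)$ with compact support in $B$.

\subsection{Sobolev maps and harmonic replacements}

For $U\subset X$ bounded and open, $\ks^{1,2}(U,Y)$ is the set of
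$v\in L^2(U,Y)$ for which
\begin{equation}\label{eq:ks}
 \mathrm E_2^U(v):=\sup_{\substack{\eta\in C_c(U)\\0\le\eta\le1}}
 \limsup_{r\downarrow0}\int_U\eta(x)\fint_{B_r(x)}
 \frac{\dist_Y(v(x),v(y))^2}{r^2}\di\meas(y)\di\meas(x)
\end{equation}
is finite \cite[Definition~5.4]{GT}.

Fix an aligned family of atlases of $X$ as in \cite[Section~2.4]{GT}. It
assigns to almost every $x$ a sequence of Borel sets $V_k\ni x$ and
charts $\varphi_k:V_k\to\setR^n$ whose bi-Lipschitz constants tend to
$1$. The measure $(\varphi_k)_\#(\meas|_{V_k})$ lies between two positive
multiples of $\Leb^n|_{\varphi_k(V_k)}$, and $x$ and $\varphi_k(x)$ are
density points of $V_k$ and $\varphi_k(V_k)$, respectively. A seminorm
$s_{v,x}$ on $\setR^n$ is the \emph{approximate metric differential} of
$v$ at $x$ \cite[Definition~3.3]{GT} if
\begin{equation}\label{eq:md}
 \lim_{k\to\infty}\ \aplimsup_{V_k\ni y\to x}
 \frac{\bigl|\dist_Y(v(y),v(x))-s_{v,x}(\varphi_k(y)-\varphi_k(x))\bigr|}
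 {\dist(y,x)}=0.
\end{equation}

The next statement is contained in \cite[Theorems~4.9, 4.12, 5.7, 6.5 and
Proposition~6.7]{GT}. That the operator norm of $\dd v$ is the minimal
weak upper gradient is \cite[Proposition~3.5]{GPS}.

\begin{theorem}[Gigli--Tyulenev]\label{thm:GT}
Let $v,w\in\ks^{1,2}(U,Y)$ and $p\in Y$. Then
$\dist_Y(v,w)\in W^{1,2}(U)$, $|D\dist_Y(v,p)|\le|\dd v|$, and
$E(v;U)=\frac{n+2}2\mathrm E_2^U(v)$. For almost every $x\in U$, the
seminorm $s_{v,x}$ exists, its square is a quadratic form, and
\begin{equation}\label{eq:norms}
 |\dd v|(x)=\max_{|\xi|=1}s_{v,x}(\xi),\qquad
 |\dd v|_{\HS}^2(x)=\tr\bigl(s_{v,x}^2\bigr).
\end{equation}
\end{theorem}

In particular, both norms are unchanged when $v$ is restricted to an open
subset. For minimizers we need \cite[Theorem~6.4]{GT} and
\cite[Theorem~6.18]{Gigli}.

\begin{theorem}[Gigli--Tyulenev, Gigli]\label{thm:harmonic}
Let $B=B_r(x)$ be admissible and $u\in\ks^{1,2}(B,Y)$. The replacement
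$h=h_B$ exists and is unique. It satisfies
$|\dd h|^2\in W^{1,2}_{\loc}(B)\cap L^\infty_{\loc}(B)$ and
\begin{gather}
 \Delta|\dd h|^2\ge-2K_-|\dd h|^2\quad\text{in }B,\label{eq:bochner}\\
 \esssup_{B_{r/2}(x)}|\dd h|\le\frac Cr\av{\dist_Y(h,p)}{B}
 \quad\text{for every }p\in Y.\label{eq:gradient}
\end{gather}
\end{theorem}

Let $[p,q]_t$ be the point at time $t\in[0,1]$ on the geodesic from $p$
to $q$ in $Y$. Then
\begin{equation}\label{eq:convex}
 \dist_Y([p,q]_t,[p',q']_t)\le(1-t)\dist_Y(p,p')+t\,\dist_Y(q,q'),
\end{equation}
and the nearest-point projection onto a closed ball of $Y$ is
$1$-Lipschitz \cite[Propositions~II.2.2 and~II.2.4]{BH}.

We close this section with two routine lemmas, versions of which are also
used in \cite{HW}.

\begin{lemma}\label{lem:homotopy}
Let $B$ be admissible, $u\in\ks^{1,2}(B,Y)$, $v\in\ks^{1,2}_u(B,Y)$ and
$0<t<1$. Then $u_t:=[u,v]_t$ belongs to $\ks^{1,2}_u(B,Y)$, and
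$s_{u_t,x}\le(1-t)s_{u,x}+t\,s_{v,x}$ for almost every $x\in B$.
\end{lemma}

\begin{proof}
We have $\dist_Y(u,u_t)=t\,\dist_Y(u,v)\in W^{1,2}_0(B)$ and, by
\eqref{eq:convex},
\begin{equation}\label{eq:twopoint}
 \dist_Y(u_t(y),u_t(x))\le(1-t)\dist_Y(u(y),u(x))+t\,\dist_Y(v(y),v(x))
\end{equation}
for all $x,y\in B$. In view of \eqref{eq:ks}, this proves the first claim.

Let $x$ be a point where \eqref{eq:md} holds for $u$, $v$ and $u_t$, and
let $\eps>0$. There are a $2$-bi-Lipschitz chart
$(V,\varphi)=(V_k,\varphi_k)$ and a Borel set $V'\subset V\setminus\{x\}$
of density one at $x$, on which the three quotients in \eqref{eq:md} are
at most $\eps$. As $\rho\downarrow0$,
\[
 \Leb^n\bigl(\varphi(V\setminus V')\cap B_\rho(\varphi(x))\bigr)
 =O\bigl(\meas(B_{2\rho}(x)\setminus V')\bigr)
 =o\bigl(\meas(B_{2\rho}(x)\cap V)\bigr)=o(\rho^n).
\]
Thus $\varphi(V')$ has density one at $\varphi(x)$ and meets every open
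cone with that vertex. The directions $\xi$ of the vectors
$\varphi(y)-\varphi(x)$, $y\in V'$, are therefore dense in the unit
sphere. For each of them, dividing \eqref{eq:twopoint} by
$|\varphi(y)-\varphi(x)|$ gives
\[
 s_{u_t,x}(\xi)\le(1-t)s_{u,x}(\xi)+t\,s_{v,x}(\xi)+4\eps.
\]
This extends to all unit vectors by continuity, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:lip}
If $u\in\ks^{1,2}(B_R(o),Y)$ and $|\dd u|\le L$ almost everywhere, then
$u$ has a continuous representative, which is $L$-Lipschitz on
$B_{R/2}(o)$.
\end{lemma}

\begin{proof}
Continuous representatives are unique, so it suffices to treat $L>0$.
Let $B_{4\rho}(z)\subset B_R(o)$. For $p\in Y$, the function
\[
 f_p:=\min\bigl\{\dist_Y(u,p),\,L(3\rho-\dist(z,\cdot))_+\bigr\},
\]
extended by zero, lies in $W^{1,2}(X)$ and has $|Df_p|\le L$. Hence it is
$L$-Lipschitz outside a null set. Since $|f_p-f_q|\le\dist_Y(p,q)$, one
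null set serves for all $p$ in the separable range of $u$. For
$y,y'\in B_\rho(z)$ outside this set, the choice $p=u(y')$ gives
\[
 \min\{\dist_Y(u(y),u(y')),\,2L\rho\}\le L\,\dist(y,y')<2L\rho,
\]
so $\dist_Y(u(y),u(y'))\le L\,\dist(y,y')$. As $\meas$ has full support
and $Y$ is complete, $u$ has an $L$-Lipschitz representative on
$B_\rho(z)$. These representatives agree on overlaps and define a locally
$L$-Lipschitz map on $B_R(o)$.

A geodesic joining two points of $B_{R/2}(o)$ has length less than $R$,
so each of its points is within $R/2$ of an endpoint and lies in
$B_R(o)$. Summing the local bound along the geodesic finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $u\in\ks^{1,2}(\Omega,Y)$ is fixed.

\subsection{Harmonic replacement comparison}

The energy involves the trace in \eqref{eq:norms}, while the Bochner
inequality involves the maximum. We can pass from one to the other
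because the convexity defect along a geodesic homotopy is a nonnegative
quadratic form.

\begin{proposition}\label{prop:comparison}
If $B$ is admissible and $h=h_B$, then
\[
 \int_B\bigl(|\dd u|-|\dd h|\bigr)^2\di\meas\le2\,G_u(B).
\]
\end{proposition}

\begin{proof}
Fix $0<t<1$ and let $u_t=[u,h]_t$. At almost every point, which we omit
from the notation,
\[
 Q:=(1-t)s_u^2+t\,s_h^2-s_{u_t}^2
\]
is a quadratic form on $\setR^n$. By Lemma~\ref{lem:homotopy},
\[
 Q\ge(1-t)s_u^2+t\,s_h^2-\bigl((1-t)s_u+t\,s_h\bigr)^2
 =t(1-t)(s_u-s_h)^2.
\]
So $Q$ is nonnegative, and its largest eigenvalue is at most its trace.
With \eqref{eq:norms}, this gives
\[
 t(1-t)\bigl(|\dd u|-|\dd h|\bigr)^2
 \le t(1-t)\max_{|\xi|=1}\bigl(s_u(\xi)-s_h(\xi)\bigr)^2
 \le\max_{|\xi|=1}Q(\xi)\le\tr Q.
\]
Since $u_t\in\ks^{1,2}_u(B,Y)$, we have $E(u_t;B)\ge E(h;B)$, whence
\[
 \int_B\tr Q\di\meas
 =2\bigl[(1-t)E(u;B)+tE(h;B)-E(u_t;B)\bigr]\le2(1-t)G_u(B).
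\]
Combine the last two displays, divide by $1-t$ and let $t\uparrow1$.
\end{proof}

The constant $2$ is optimal. Equality holds for every real-valued
$u\in W^{1,2}_0(B)$, since then $h=0$.

\subsection{The iteration estimate}

We recall Moser's mean value inequality \cite{Moser} in the form we need.
It is derived from \eqref{eq:sobolev} in Section~\ref{sec:moser}.

\begin{lemma}\label{lem:moser}
Let $B=B_r(x)$ with $r\le R$, and let $A\ge0$. If
$g\in W^{1,2}_{\loc}(B)\cap L^\infty_{\loc}(B)$ is nonnegative and
$\Delta g\ge-Ar^{-2}g$, then
\[
 \esssup_{B_{r/2}(x)}g\le C(N,K_-R^2,A)\fint_Bg\di\meas.
\]
\end{lemma}

Applied above a level $M$, it yields a bound in which the coefficient of
$M$ tends to one as $r\downarrow0$.

\begin{proposition}\label{prop:level}
Let $B=B_r(x)$ be admissible and $h=h_B$. For every $M\ge0$,
\[
 \esssup_{B_{r/2}(x)}|\dd h|\le(1+CK_-r^2)M+C\av{(|\dd h|-M)_+}{B}.
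\]
\end{proposition}

\begin{proof}
Put $f:=|\dd h|^2$ and
\[
 g:=(f-M^2)_++K_-r^2M^2.
\]
Test \eqref{eq:bochner} with $\phi\theta_\eps$, where
$0\le\phi\in\Lip_c(B)$ and $\theta_\eps:=\min\{1,(f-M^2)_+/\eps\}$. Since
$\langle\nabla f,\nabla\theta_\eps\rangle\ge0$, we get
\[
 \int_B\theta_\eps\langle\nabla f,\nabla\phi\rangle\di\meas
 \le2K_-\int_B\theta_\eps f\phi\di\meas.
\]
As $\eps\downarrow0$, $\theta_\eps$ increases to $\mathbf 1_{\{f>M^2\}}$.
Dominated convergence gives
\[
 \Delta g\ge-2K_-f\,\mathbf 1_{\{f>M^2\}}
 \ge-2K_-\bigl[(f-M^2)_++M^2\bigr]
 \ge-2(1+K_-R^2)\,r^{-2}g.
\]
Thus Lemma~\ref{lem:moser} applies to $g$.

Let $w:=(|\dd h|-M)_+$, so that $(f-M^2)_+=2Mw+w^2$. Using $f\le M^2+g$,
the Cauchy--Schwarz inequality and $C\ge1$, we find
\begin{align*}
 \esssup_{B_{r/2}(x)}f\le M^2+C\fint_Bg\di\meas
 &\le(1+CK_-r^2)M^2+2CM\av wB+C\av wB^2\\
 &\le\Bigl[(1+CK_-r^2)M+C\av wB\Bigr]^2.\qedhere
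\end{align*}
\end{proof}

Now fix $x\in B_R(o)$. For $j\ge0$, the ball $B_j:=B_{2^{-j}R}(x)$ is
admissible, and we set
\[
 h_j:=h_{B_j},\qquad\delta_j:=\delta_u(B_j),\qquad
 M_j:=\esssup_{B_{j+1}}|\dd h_j|.
\]
Each $M_j$ is finite by Theorem~\ref{thm:harmonic}.

\begin{corollary}\label{cor:iteration}
For every $j\ge0$,
\[
 \av{|\dd u|}{B_{j+1}}\le C\bigl[M_0+\mathcal P_Ru(x)\bigr].
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:comparison} and \eqref{eq:doubling} give
\begin{equation}\label{eq:close}
 \av{|\dd u|-|\dd h_j|}{B_{j+1}}\le C\delta_j,\qquad
 \av{|\dd u|-|\dd h_{j+1}|}{B_{j+1}}\le\sqrt2\,\delta_{j+1}.
\end{equation}
Since $|\dd h_j|\le M_j$ almost everywhere on $B_{j+1}$, it follows that
\[
 \av{(|\dd h_{j+1}|-M_j)_+}{B_{j+1}}
 \le\av{|\dd h_{j+1}|-|\dd h_j|}{B_{j+1}}\le C(\delta_j+\delta_{j+1}).
\]
Proposition~\ref{prop:level} on $B_{j+1}$, with $M=M_j$, now yields
\[
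 M_{j+1}\le(1+C4^{-j})M_j+C(\delta_j+\delta_{j+1}).
\]
By induction,
\[
 M_j\le\Bigl(\prod_{i<j}(1+C4^{-i})\Bigr)
 \Bigl[M_0+C\sum_{i<j}(\delta_i+\delta_{i+1})\Bigr]
 \le e^{4C/3}\bigl[M_0+2C\,\mathcal P_Ru(x)\bigr].
\]
Finally, $\av{|\dd u|}{B_{j+1}}\le M_j+C\delta_j$ by \eqref{eq:close},
and $\delta_j\le\mathcal P_Ru(x)$.
\end{proof}

\subsection{Proof of the replacement-potential estimate}

Only $M_0$ remains to be bounded. For the oscillation we use the same
projection argument as \cite{HW}.

\begin{lemma}\label{lem:initial}
We have $M_0\le C\,\mathcal E_{2R}(u;o)$ and
$M_0\le CR^{-1}\essosc_{B_{2R}(o)}u$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:level} with $M=0$ and the minimality of $h_0$ give
\[
 M_0\le C\av{|\dd h_0|}{B_0}\le C\,\mathcal E_R(h_0;x)
 \le C\,\mathcal E_R(u;x)\le C\,\mathcal E_{2R}(u;o).
\]
The last step uses $B_0\subset B_{2R}(o)\subset B_{4R}(x)$ and
\eqref{eq:doubling}.

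Suppose that $O:=\essosc_{B_{2R}(o)}u$ is finite. By Fubini's theorem,
some $p\in Y$ satisfies $\dist_Y(u,p)\le O$ almost everywhere on $B_0$.
Let $\Pi$ be the projection onto the closed ball with center $p$ and
radius $O$. It is $1$-Lipschitz, so $E(\Pi\circ h_0;B_0)\le E(h_0;B_0)$
by \eqref{eq:ks}. Moreover $\Pi\circ u=u$ almost everywhere on $B_0$, so
$\dist_Y(u,\Pi\circ h_0)\le\dist_Y(u,h_0)$, and \eqref{eq:domination}
shows that $\Pi\circ h_0\in\ks^{1,2}_u(B_0,Y)$. By uniqueness,
$\Pi\circ h_0=h_0$. Hence $\dist_Y(h_0,p)\le O$ almost everywhere, and
\eqref{eq:gradient} gives $M_0\le CO/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost every $x\in B_R(o)$ is a Lebesgue point of $|\dd u|^2$. At such a
point, letting $j\to\infty$ in Corollary~\ref{cor:iteration} gives
\[
 |\dd u|(x)\le C\bigl[M_0+\mathcal P_Ru(x)\bigr].
\]
The two bounds of Lemma~\ref{lem:initial} turn this into
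\eqref{eq:pointwise} and its oscillation form. If $\mathcal P_Ru$ is
bounded on $B_R(o)$, each form is an $L^\infty$ bound for $|\dd u|$ on
that ball, and Lemma~\ref{lem:lip} gives the corresponding form of
\eqref{eq:lipschitz}.
\end{proof}

\section{Proof of Lemma~\ref{lem:moser}}\label{sec:moser}

Nothing in this section is new. We run Moser's iteration \cite{Moser}
(see also \cite[Chapter~8]{GiTr}) in the well-known variant that uses
powers of a single cutoff function. Constants may now depend on $A$ as
well, and all integrals are over $B$ with respect to $\meas$.

\begin{proof}
Let $\eta:=\min\{1,(3-4\dist(x,\cdot)/r)_+\}$. Then $\eta\in\Lip_c(B)$,
$\eta=1$ on $B_{r/2}(x)$, and $|D\eta|\le4/r$. For $p\ge2$, set
\[
 a:=1+\frac{\nu(p-1)}2,\qquad
 I(p):=\fint\eta^{\nu(p-1)}g^p=\fint\eta^{2a-2}g^p.
\]
As $g$ is locally bounded, $I(p)$ is finite and $\eta^{2a}g^{p-1}$ is a
valid test function for $\Delta g\ge-Ar^{-2}g$. Together with Young's
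inequality, it gives
\begin{align*}
 (p-1)\fint\eta^{2a}g^{p-2}|Dg|^2
 &\le2a\fint\eta^{2a-1}g^{p-1}|Dg||D\eta|+Ar^{-2}I(p)\\
 &\le\frac12\fint\eta^{2a}g^{p-2}|Dg|^2+(32a^2+A)\,r^{-2}I(p).
\end{align*}
Hence $r^2\fint\eta^{2a}g^{p-2}|Dg|^2\le Cp^2I(p)$. The function
$\psi:=\eta^ag^{p/2}\in W^{1,2}_0(B)$ satisfies
\[
 |D\psi|^2\le2a^2\eta^{2a-2}g^p|D\eta|^2
 +\tfrac12p^2\eta^{2a}g^{p-2}|Dg|^2,
\]
and therefore $\fint(r^2|D\psi|^2+\psi^2)\le Cp^4I(p)$. Since
$\kappa(\nu-2)=\nu$, we have $2a\kappa=\nu(\kappa p-1)$, so that
$\fint\psi^{2\kappa}=I(\kappa p)$. The Sobolev inequality
\eqref{eq:sobolev} thus gives
\[
 I(\kappa p)^{1/(\kappa p)}\le(Cp^4)^{1/p}\,I(p)^{1/p}.
\]

We iterate along $p_i:=2\kappa^i$, noting that
$\prod_i(Cp_i^4)^{1/p_i}$ converges. Let
$S:=\esssup_B\eta^\nu g<\infty$. Because $I(p)\ge\fint(\eta^\nu g)^p$,
\[
 S\le\liminf_{i\to\infty}I(p_i)^{1/p_i}\le C\,I(2)^{1/2}
 =C\Bigl(\fint\eta^\nu g^2\Bigr)^{1/2}\le C\Bigl(S\fint g\Bigr)^{1/2}.
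\]
So $S\le C^2\fint g$, which proves the lemma since $\eta=1$ on
$B_{r/2}(x)$.
\end{proof}

\end{document}
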